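\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The BCN conjecture in the hyperbolic plane]{Unbounded free boundaries in the hyperbolic plane\\ and a conjecture of Berestycki, Caffarelli and Nirenberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Euclidean planar domain with unbounded connected boundary that carries a bounded positive solution of a semilinear overdetermined problem is a half-plane. We show that there is no such rigidity in the hyperbolic plane. For harmonic functions we construct counterexamples that depend on an arbitrary function of one variable. For the equations $\Delta u+\lambda u+u^p=0$ we construct counterexamples in which $u$ tends to zero at infinity, with boundary close to any prescribed geodesic, equidistant curve or horocycle. The horocyclic examples exist in hyperbolic spaces of all dimensions, for all $p>1$.
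\end{abstract}

\maketitle

\section{Introduction}

In 1997, Berestycki, Caffarelli and Nirenberg \cite{BCN} considered the domains $\Omega\subset\R^n$ with connected complement on which the problem
\begin{equation}\label{oep}
\Delta u+f(u)=0,\quad u>0\quad\text{in }\Omega,\qquad\qquad u=0,\quad |\nabla u|=c\quad\text{on }\partial\Omega
\end{equation}
has a bounded solution. Here $f$ is locally Lipschitz and $c$ is a constant, which we always take to be positive. They conjectured that $\partial\Omega$ must be a sphere, a hyperplane or a round cylinder. The counterpart of this statement in the hyperbolic plane, studied in \cite{EMao,EFM} (see also \cite{EM}), is the following.

\begin{conjecture}\label{conj}
Let $\Omega\subset\HH^2$ be a domain of class $C^2$ with connected complement. If \eqref{oep} has a bounded solution, then $\partial\Omega$ has constant geodesic curvature.
\end{conjecture}

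The conjecture holds when $\Omega$ is bounded, by the hyperbolic version \cite{KP} of Serrin's theorem \cite{Se}. Espinar and Mao \cite{EMao} and Espinar, Farina and Mazet \cite{EFM} proved it for several classes of unbounded domains, under additional hypotheses on $f$, on $u$ or on the ideal boundary. On the other hand, Dai, Sicbaldi and Zhang \cite{DSZ} found counterexamples whose boundary is \emph{compact}. These are perturbations of the exterior of a disk, and they parallel the Euclidean examples of Ros, Ruiz and Sicbaldi \cite{RRS2}.

This leaves the case of \emph{unbounded} boundary, in which the Euclidean conjecture is a theorem in dimension two. Indeed, Ros, Ruiz and Sicbaldi \cite{RRS1} proved that if $\Omega\subset\R^2$ has unbounded connected boundary and \eqref{oep} has a bounded solution, then $\Omega$ is a half-plane, whatever $f$ is. The Euclidean counterexamples with unbounded boundary in \cite{Si,SS,DPW} all live in dimension at least three. To our knowledge, it was open whether the theorem of \cite{RRS1} holds in $\HH^2$.

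In this paper we answer this question in the negative.

\begin{definition}
A \emph{line domain} is a domain $\Omega\subset\HH^2$ whose boundary is a properly embedded $C^2$ copy of $\R$. We measure the geodesic curvature of $\partial\Omega$ so that it is positive where the complement of $\Omega$ is strictly convex.
\end{definition}

The complement of a line domain is connected. Our first result shows that Conjecture \ref{conj} fails for line domains already when $f=0$, and that the counterexamples form an infinite-dimensional family.

\begin{theorem}\label{harm}
Let $g\in C^\infty(\R)$ satisfy $1<\inf g\leq\sup g<\infty$. Then there exist a smooth line domain $\Omega_g\subset\HH^2$ and a harmonic function $u$ on $\Omega_g$, with $0<u<\sup g$, such that $u=0$ and $|\nabla u|=1$ on $\partial\Omega_g$. Moreover:
\begin{enumerate}
\item $\partial\Omega_g$ has constant curvature if and only if $g$ is constant.
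\item If $\Omega_g$ and $\Omega_{\tilde g}$ are congruent, then $\tilde g(y)\equiv g(\pm y+y_0)$ for some $y_0\in\R$ and some choice of sign.
\end{enumerate}
\end{theorem}

The function $g$ records the values of $u$ at infinity. One might therefore hope to recover rigidity by requiring $u$ to have a limit far from $\partial\Omega$. Our second result shows that this is not enough.

\begin{theorem}\label{decay}
Let $p>1$, $\lambda<1/4$ and $\kappa\in(-1,1]$. There exist line domains $\Omega_s\subset\HH^2$, $0<|s|<s_0$, and bounded solutions $u_s$ of \eqref{oep} in $\Omega_s$, with $f(u)=\lambda u+u^p$ and $c=c_s>0$, such that:
\begin{enumerate}
\item $u_s(q)\to0$ uniformly as $\dist(q,\partial\Omega_s)\to\infty$.
\item The curvature of $\partial\Omega_s$ is a non-constant periodic function of arc length, and it converges uniformly to $\kappa$ as $s\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
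For $\kappa=0$ the domains $\Omega_s$ are small perturbations of a half-plane. For $|\kappa|<1$ they are epigraphs over a geodesic, in Fermi coordinates. For $\kappa=1$ they are perturbations of the exterior of a horodisk. By (2), each family contains infinitely many non-congruent domains.
\end{remark}

Theorem \ref{decay} is a special case of a bifurcation theorem for general nonlinearities (Theorem \ref{main}), whose horocyclic case is valid in every dimension. It gives the next consequence, in which no upper bound on $p$ is needed.

\begin{corollary}\label{high}
Let $n\geq2$, $p>1$ and $\lambda<(n-1)^2/4$. There are domains in $\HH^n$, bounded by a periodic graph over a horosphere with non-constant mean curvature, on which \eqref{oep} has a bounded solution for $f(u)=\lambda u+u^p$.
\end{corollary}

The paper is organized as follows. Section \ref{sec2} describes the model domains of constant curvature and their one-dimensional solutions, and attaches a critical frequency to each unstable solution. Section \ref{sec3} is independent of it and contains the proof of Theorem \ref{harm}. There we take $u$ and its harmonic conjugate as coordinates and regard the hyperbolic metric as the unknown, which turns \eqref{oep} into a Dirichlet problem for the Liouville equation. In Section \ref{sec4} we prove Theorem \ref{main} and deduce Theorem \ref{decay} and Corollary \ref{high}. Section \ref{sec5} contains some final remarks.

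Several ingredients come from earlier work. Holomorphic coordinates adapted to $u$ were used for the Euclidean harmonic problem by Hauswirth, H\'elein and Pacard \cite{HHP}. The use of the period as a bifurcation parameter is due to Sicbaldi \cite{Si} and Schlenk and Sicbaldi \cite{SS}. The idea of bifurcating from a non-monotone decaying solution is that of \cite{RRS2,DSZ}. Encoding the displacement of the boundary in the trace of a single unknown is a device that we take from Fall, Minlend and Weth \cite{FMW}.

\section{Model domains and their profiles}\label{sec2}

\subsection{Coordinates}
Put $m=n-1$. We write $\HH^n$ as $\R\times\R^m$ with the metric $dt^2+\rho(t)^2|dx|^2$, in one of the following two ways:
\begin{enumerate}
\item[(E)] $n=2$, $\kappa=\tanh a\in(-1,1)$ and $\rho(t)=\cosh(t+a)/\cosh a$.
\item[(H)] $n\geq2$, $\kappa=1$ and $\rho(t)=e^t$.
\end{enumerate}
The \emph{model domain} is $\{t>0\}$. It is bounded by a curve of constant curvature $\kappa$ in case (E), and it is the exterior of a horoball in case (H). Let $\tau=m\rho'/\rho$. On functions of $(t,x_1)$ the Laplacian is
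$$\Delta=\partial_t^2+\tau\,\partial_t+\rho^{-2}\partial_{x_1}^2 .$$
In both cases $\rho(0)=1$, $\tau'\geq0$, $\tau\to m$ as $t\to\infty$, and
\begin{equation}\label{q0}
q_0:=\frac{\tau^2}{4}+\frac{\tau'}{2}\geq\frac{m^2}{4},\qquad \lim_{t\to\infty}q_0(t)=\frac{m^2}{4}.
\end{equation}
The substitution $\varphi=\rho^{m/2}\psi$ gives
\begin{equation}\label{subs}
\rho^{m/2}(\psi''+\tau\psi')=\varphi''-q_0\varphi,\qquad
\int_0^\infty\psi'^2\rho^m=\int_0^\infty(\varphi'^2+q_0\varphi^2)+\frac{\tau(0)}{2}\varphi(0)^2 .
\end{equation}
We denote by $\mathcal H$ the space of functions $\psi$ with $\rho^{m/2}\psi\in H^1(0,\infty)$.

\subsection{Profiles}
In this section and in Section \ref{sec4} we assume that, for some $\beta\in(0,1)$,
\begin{equation}\label{hyp}
f\in C^{1,\beta}_{\rm loc}(\R),\qquad f(0)=0,\qquad f'(0)<m^2/4 .
\end{equation}
We fix $\alpha\in(0,\beta)$ and a number $\delta$ such that
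\begin{equation}\label{delta}
\delta>m/2,\qquad \gamma:=\delta(m-\delta)-f'(0)>0 .
\end{equation}

\begin{definition}
A \emph{profile} is a function $U\in C^2[0,\infty)$ such that
$$U''+\tau U'+f(U)=0,\qquad U(0)=0,\qquad U>0\ \text{ on }(0,\infty),$$
with $U(t)\to0$ as $t\to\infty$ and $\int_0^\infty U^2\rho^m<\infty$.
\end{definition}

A profile is of class $C^{3,\beta}_{\rm loc}$, and $U'(0)>0$ by uniqueness for ordinary differential equations. Thus $U(t)$ solves \eqref{oep} in the model domain.

Let $\omega^2=m^2/4-f'(0)$, with $\omega>0$. By \eqref{delta} we have $\delta-m/2<\omega$. Recall that an $L^2$ solution of $\varphi''=q\varphi$, where $q\to\omega^2$ at infinity, satisfies $|\varphi|+|\varphi'|=O(e^{-\eta t})$ for every $\eta<\omega$. Applying this to $\rho^{m/2}U$ and using the equation, we get
\begin{equation}\label{Udecay}
|U|+|U'|+|U''|+|U'''|\leq Ce^{-\delta t}.
\end{equation}

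Put $b=U''(0)/U'(0)$. For $\xi\geq0$ and $\psi\in\mathcal H$ define
\begin{equation}\label{Q}
Q_\xi(\psi)=\int_0^\infty\Big(\psi'^2+\big(\xi^2\rho^{-2}-f'(U)\big)\psi^2\Big)\rho^m\,dt+b\,\psi(0)^2 .
\end{equation}
We say that the profile $U$ is \emph{unstable} if $Q_0(\psi)<0$ for some $\psi\in\mathcal H$.

\begin{lemma}\label{exist}
\begin{enumerate}
\item If $f(u)=\lambda u+|u|^{p-1}u$, with $p>1$ and $\lambda<m^2/4$, then an unstable profile exists, in both cases {\rm (E)} and {\rm (H)}.
\item In case {\rm (H)} every profile is unstable, for any $f$ satisfying \eqref{hyp}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{q0}, the form $\int_0^\infty(\varphi'^2+(q_0-\lambda)\varphi^2)$ is equivalent to the squared norm of $H^1_0(0,\infty)$. We minimize it under the constraint
$$\int_0^\infty|\varphi|^{p+1}\rho^{-m(p-1)/2}\,dt=1 .$$
The weight is bounded and tends to zero at infinity, so the constraint is preserved under weak limits in $H^1_0$. Hence there is a minimizer $\varphi\geq0$. By \eqref{subs}, a positive multiple $U$ of $\rho^{-m/2}\varphi$ solves $U''+\tau U'+f(U)=0$. It is positive on $(0,\infty)$, since otherwise it would have a double zero. It tends to zero because $\varphi$ is bounded. So $U$ is a profile. Multiplying its equation by $U\rho^m$ and integrating, we obtain
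$$Q_0(U)=(1-p)\int_0^\infty U^{p+1}\rho^m\,dt<0 .$$

(2) Here $\tau$ is constant. Thus $\psi=U'\in\mathcal H$ solves $\psi''+\tau\psi'+f'(U)\psi=0$ with $\psi'(0)=b\psi(0)$, and so $Q_0(U')=0$. If $Q_0\geq0$ on $\mathcal H$, then $|U'|$ minimizes $Q_0$ and is a $C^2$ solution of the same linear equation. It has a double zero at a maximum point of $U$. Hence $U'\equiv0$, a contradiction.
\end{proof}

\subsection{The critical frequency}

\begin{lemma}\label{freq}
Let $U$ be an unstable profile. Then there exist $\xi_*>0$ and a positive function $\psi_*\in C^{2,\beta}_{\rm loc}[0,\infty)$ such that
\begin{equation}\label{psistar}
\psi_*''+\tau\psi_*'+\big(f'(U)-\xi_*^2\rho^{-2}\big)\psi_*=0,\qquad \psi_*'(0)=b\,\psi_*(0),\qquad \psi_*(0)=U'(0),
\end{equation}
and $|\psi_*|+|\psi_*'|=O(e^{-\delta t})$. Moreover, $Q_\xi(\psi)>0$ for all $\xi>\xi_*$ and all $\psi\in\mathcal H\setminus\{0\}$.
\end{lemma}

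\begin{proof}
In terms of $\varphi=\rho^{m/2}\psi$,
$$Q_\xi(\psi)=\int_0^\infty\Big(\varphi'^2+\big(q_0-f'(U)+\xi^2\rho^{-2}\big)\varphi^2\Big)dt+\Big(b+\frac{\tau(0)}2\Big)\varphi(0)^2 .$$
We have $q_0-f'(U)\to\omega^2>0$, and $\varphi(0)^2\leq\varepsilon\int_0^1\varphi'^2+C_\varepsilon\int_0^1\varphi^2$ for every $\varepsilon>0$. So, for large $\xi$, the form $Q_\xi$ is equivalent to the squared $H^1$ norm of $\varphi$. The form $N(\psi)=\int_0^\infty\rho^{-2}\varphi^2$ is weakly continuous on $H^1(0,\infty)$, and $Q_\xi=Q_0+\xi^2N$. Therefore $Q_0$ attains its minimum on $\{N=1\}$. This minimum is negative, and we call it $-\xi_*^2$. The last assertion of the lemma follows.

A minimizer can be taken non-negative, and it satisfies the first two equations in \eqref{psistar}. A zero of it in $[0,\infty)$ would be a double zero, so it is positive and can be normalized as stated. The decay follows as in \eqref{Udecay}.
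\end{proof}

\section{Harmonic functions: proof of Theorem \ref{harm}}\label{sec3}

A conformal metric $e^{2\phi}(dx^2+dy^2)$ has curvature $-1$ if and only if
\begin{equation}\label{liou}
\phi_{xx}+\phi_{yy}=e^{2\phi}.
\end{equation}
The function $u=x$ is harmonic for any such metric, and $|\nabla u|=e^{-\phi}$. We will solve \eqref{liou} in
$$D=\{(x,y):0<x<g(y)\},$$
with $\phi=0$ on $\{x=0\}$ and $\phi=+\infty$ on the graph of $g$. We will then embed the resulting surface in $\HH^2$.

We use three classical facts (see \cite{Ah} for the last two). First, a subsolution of \eqref{liou} minus a supersolution has no positive interior maximum. Second, a conformal metric of curvature $-1$ on a simply connected domain $G\subsetneq\C$ is bounded above by the Poincar\'e metric $\lambda_G^2|dz|^2$ of $G$. Third,
\begin{equation}\label{koebe}
\frac{1}{2\dist(z,\partial G)}\leq\lambda_G(z)\leq\frac{2}{\dist(z,\partial G)} .
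\end{equation}

For $r>1$, let $k_r$ be the unique solution in $(0,\pi/r)$ of $\sin(k_rr)=k_r$, and put
$$\phi_r(x)=\log\frac{k_r}{\sin(k_r(r-x))},\qquad 0\leq x<r .$$
This function solves \eqref{liou} and satisfies
\begin{equation}\label{oned}
\phi_r(0)=0,\qquad \phi_r'(0)=\cos(k_rr)\in(-1,1),\qquad e^{\phi_r(x)}\geq\max\Big\{k_r,\frac1{r-x}\Big\}.
\end{equation}
By comparison, $\phi_{r_2}\leq\phi_{r_1}$ on $[0,r_1)$ if $r_1\leq r_2$.

\begin{proof}[Proof of Theorem \ref{harm}]
Let $r_1=\inf g$ and $r_2=\sup g$. Let $M=D\cup\{x=0\}$, and let $d$ be the Euclidean distance to the graph $\{x=g(y)\}$. We split the proof into three claims.

\medskip
\noindent{\bf Claim 1:} \emph{There is a solution $\phi\in C^\infty(M)$ of \eqref{liou} such that
\begin{equation}\label{bounds}
e^\phi\geq\max\Big\{k_{r_2},\frac1{4d}\Big\}\quad\text{on }M,\qquad\qquad \phi_{r_2}\leq\phi\leq\phi_{r_1}\quad\text{for }0\leq x<r_1 .
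\end{equation}}

\begin{proof}[Proof of Claim 1]
Let $G=\{x<g(y)\}$ and $\eta=\log(\lambda_G/2)$. Then $\eta_{xx}+\eta_{yy}=4e^{2\eta}$, so $\eta$ is a subsolution of \eqref{liou}. By \eqref{koebe} we have $1/(4d)\leq e^\eta\leq1/d$. For $0\leq x<r_1$ we have $d\geq r_1-x$, and hence $\eta\leq\phi_{r_1}$ by \eqref{oned}. Therefore the continuous function $\underline\phi=\max\{\phi_{r_2},\eta\}$ on $M$ satisfies $\underline\phi\leq\phi_{r_1}$ for $0\leq x<r_1$, and it vanishes on $\{x=0\}$.

For $j\geq1$, let $\phi^j$ be the solution of \eqref{liou} in the bounded Lipschitz domain
$$D_j=\{0<x<g(y)-1/j,\ |y|<j\}$$
with boundary values $\underline\phi$. By comparison, $\phi^j\geq\underline\phi$ in $D_j$, and consequently $\phi^{j+1}\geq\phi^j$ in $D_j$. Also by comparison, $\phi^j\leq\phi_{r_1}$ in $D_j\cap\{x<r_1\}$. Finally, $e^{\phi^j}\leq\lambda_{D_j}\leq2/\dist(\cdot,\partial D_j)$, so the sequence is locally bounded in $D$.

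By interior estimates, $\phi^j$ converges to a solution $\phi$ in $D$ that satisfies \eqref{bounds}. The second pair of inequalities shows that $\phi$ extends continuously by zero to $\{x=0\}$. By boundary regularity, $\phi\in C^\infty(M)$.
\end{proof}

\noindent{\bf Claim 2:} \emph{The surface $(M,e^{2\phi}(dx^2+dy^2))$ is isometric to the closure of a smooth line domain $\Omega_g\subset\HH^2$. The coordinate $y$ is an arc length parameter of $\partial\Omega_g$, and the curvature of $\partial\Omega_g$ is $K(y)=\phi_x(0,y)$.}

\begin{proof}[Proof of Claim 2]
The surface is complete. Indeed, a divergent path in $M$ either has infinite Euclidean length or converges to a point of the graph of $g$. In both cases its length is infinite, by the first inequality in \eqref{bounds}.

Since $\phi(0,y)=0$, the boundary is parametrized by arc length and has geodesic curvature $K(y)=\phi_x(0,y)$. By \eqref{bounds},
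\begin{equation}\label{pinch}
\phi_{r_2}'(0)\leq K(y)\leq\phi_{r_1}'(0).
\end{equation}
Thus $\sup|K|<1$ by \eqref{oned}. In Fermi coordinates near $\partial M$ the metric is
\begin{equation}\label{fermi}
dt^2+\big(\cosh t+K(y)\sinh t\big)^2dy^2,\qquad t\geq0 .
\end{equation}
Because $\sup|K|<1$, the same formula defines a complete metric of curvature $-1$ on the half-plane $\{t\leq0\}$. Glue this half-plane to $M$ along $t=0$. By \eqref{fermi}, the result is a smooth, complete, simply connected surface of curvature $-1$ without boundary. Hence it is isometric to $\HH^2$, and $D$ is a line domain in it.
\end{proof}

On $\Omega_g$ the function $u=x$ is harmonic and satisfies $0<u<r_2$. On $\partial\Omega_g$ we have $u=0$ and $|\nabla u|=e^{-\phi}=1$. It remains to prove (1) and (2).

\medskip
\noindent{\bf Claim 3:} \emph{Let $\phi$ and $\tilde\phi$ be solutions of \eqref{liou} as in Claim 1, associated with $g$ and $\tilde g$. If $\phi_x(0,\cdot)=\tilde\phi_x(0,\cdot)$, then $g=\tilde g$.}

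\begin{proof}[Proof of Claim 3]
On the connected set $\{0<x<\min(g,\tilde g)\}$, the difference $\phi-\tilde\phi$ solves a linear equation $h_{xx}+h_{yy}=Vh$, with $V$ locally bounded up to $\{x=0\}$. It has zero Cauchy data on $\{x=0\}$, so it vanishes by unique continuation. Suppose that $g(y_0)<\tilde g(y_0)$. Then $\phi(x,y_0)\to\infty$ as $x\to g(y_0)$, while $\tilde\phi(x,y_0)$ stays bounded. This is a contradiction. The opposite inequality is excluded in the same way.
\end{proof}

If $\Omega_g$ and $\Omega_{\tilde g}$ are congruent, their curvature functions agree after a change of arc length $y\mapsto\pm y+y_0$. Equation \eqref{liou} and the bounds \eqref{bounds} are invariant under this change, so Claim 3 gives (2).

If $g$ is constant, so is $K$, by \eqref{pinch}. Conversely, suppose that $K$ is constant. By \eqref{pinch} and continuity, $K=\phi_r'(0)$ for some $r\in[r_1,r_2]$. Claim 3, applied with $\tilde g\equiv r$ and $\tilde\phi=\phi_r$, gives $g\equiv r$. This proves (1).
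\end{proof}

\section{Decaying solutions: proof of Theorem \ref{decay}}\label{sec4}

We keep the notation of Section \ref{sec2}. The goal of this section is the following result.

\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $U$ be an unstable profile, in case {\rm (E)} or {\rm (H)}, and let $\xi_*$ be given by Lemma \ref{freq}. Then for $|s|$ small there are constants $\xi_s,c_s>0$ and even $2\pi$-periodic functions $v_s\in C^{2,\alpha}(\R)$ with
$$\xi_s\to\xi_*,\qquad c_s\to U'(0),\qquad v_s(y)=s\cos y+o(s)\ \text{ in }C^{2,\alpha}\qquad\text{as }s\to0,$$
such that \eqref{oep}, with $c=c_s$, has a solution $u_s\in C^2(\overline{\Omega_s})$ in
$$\Omega_s=\{(t,x)\in\HH^n:t>v_s(\xi_sx_1)\}.$$
This solution satisfies $u_s\leq Ce^{-\delta t}$.
\end{theorem}

We first deduce the results of the introduction from it.

\begin{proof}[Proof of Theorem \ref{decay} and Corollary \ref{high}]
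The function $f(u)=\lambda u+|u|^{p-1}u$ satisfies \eqref{hyp}, and it has an unstable profile by Lemma \ref{exist}. So Theorem \ref{main} applies. Since $\dist((t,x),\partial\Omega_s)\leq t+\sup|v_s|$, the bound on $u_s$ gives the decay at infinity.

The sum of the principal curvatures of a graph $t=v(x_1)$ is $\tau(0)+\tau'(0)v-v''+O(\|v\|_{C^2}^2)$. For $\partial\Omega_s$ it equals
$$m\kappa+s\big(\tau'(0)+\xi_*^2\big)\cos(\xi_sx_1)+o(s).$$
Since $\tau'(0)\geq0$, this periodic function is not constant for small $s\neq0$. It converges uniformly to $m\kappa$ as $s\to0$.
\end{proof}

We will use the theorem of Crandall and Rabinowitz \cite[Theorem 1.7]{CR} in the following form.

\begin{quote}
\emph{Let $X,Y$ be Banach spaces, and let $\cF(\xi,z)\in Y$ be defined and continuous near $(\xi_*,0)\in\R\times X$. Assume that $\cF(\xi,0)=0$ and that $\cF_\xi$, $\cF_z$, $\cF_{\xi z}$ exist and are continuous. Assume also that the kernel of $\cF_z(\xi_*,0)$ is spanned by a vector $z_*\neq0$, that its range has codimension one, and that this range does not contain $\cF_{\xi z}(\xi_*,0)z_*$. Then $\cF(\xi_s,z_s)=0$ along a continuous curve with $\xi_0=\xi_*$ and $z_s=sz_*+o(s)$.}
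\end{quote}

\begin{proof}[Proof of Theorem \ref{main}]
We look for solutions that depend only on $t$ and $y=\xi x_1$, and are even and $2\pi$-periodic in $y$. Let $Z=[0,\infty)\times\Sp^1$, where $\Sp^1=\R/2\pi\mathbb Z$, and put
$$\Delta_\xi=\partial_t^2+\tau\,\partial_t+\xi^2\rho^{-2}\partial_y^2,\qquad L_\xi=\Delta_\xi+f'(U).$$
For $t_0\geq0$ we use the coordinates $(t,\rho(t_0)y)$ on the strip $Z\cap\{|t-t_0|\leq1\}$. In these coordinates $\Delta_\xi$ is uniformly elliptic and has coefficients bounded in $C^1$, uniformly in $t_0$.

Let $C^{k,\alpha}_\delta$ be the space of functions $h$ on $Z$ that are even in $y$ and have finite norm
$$\sup_{t_0\geq0}\ e^{\delta t_0}\,\|h\|_{C^{k,\alpha}(Z\cap\{|t-t_0|\leq1\})},$$
each local norm being computed in the coordinates above. We write $C^{k,\alpha}_0$ for the same space without the weight, and $C^{k,\alpha}(\Sp^1)$ for the usual space of even functions. By \eqref{Udecay} and Lemma \ref{freq}, both $U$ and $\psi_*(t)\cos y$ belong to $C^{2,\alpha}_\delta$.

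The proof consists of five claims.

\medskip
\noindent{\bf Claim 1:} \emph{There exist $T\geq1$ and $\varepsilon_0>0$ with the following property. Let $V$ be a function with $V\leq f'(0)+\varepsilon_0$ for $t\geq T$, and let $h\in C^{2,\alpha}_\delta$ solve $(\Delta_\xi+V)h=0$ for $t\geq T$. If $h\geq0$ for $t=T$, then $h\geq0$ for $t\geq T$.}

\begin{proof}[Proof of Claim 1]
Fix $\delta'\in(m/2,\delta)$. Then $\delta'(m-\delta')>f'(0)$ by \eqref{delta}. So for $T$ large and $\varepsilon_0$ small,
$$(\Delta_\xi+V)e^{-\delta't}=(\delta'^2-\delta'\tau+V)e^{-\delta't}<0\qquad\text{for }t\geq T .$$
It follows that $e^{\delta't}h$ has no negative minimum in $\{t>T\}$. Since $e^{\delta't}h\to0$ at infinity, the claim follows.
\end{proof}

We fix $\varepsilon_1>0$ such that $f'\leq f'(0)+\varepsilon_0$ on $[-2\varepsilon_1,2\varepsilon_1]$, and we enlarge $T$ so that $U\leq\varepsilon_1$ on $[T,\infty)$. Define
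$$X=\Big\{\psi\in C^{2,\alpha}_\delta:\int_{\Sp^1}\psi(T,y)\,dy=0\Big\}\times\R,\qquad Y=C^{0,\alpha}_\delta\times C^{1,\alpha}(\Sp^1).$$

Choose a smooth function $\chi$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. For small $\psi\in C^{2,\alpha}_\delta$ put
\begin{equation}\label{vw}
v(y)=-\frac{\psi(0,y)}{U'(0)},\qquad w=U+\psi+\chi\,v\,U',\qquad \Phi_v(t,y)=(t+\chi(t)v(y),y).
\end{equation}
Then $w\in C^{2,\alpha}_\delta$ and $w(0,\cdot)=0$. The map $\Phi_v$ is a $C^{2,\alpha}$ diffeomorphism of $Z$ onto $\{t\geq v(y)\}$, and it is the identity for $t\geq1$. The function $u=w\circ\Phi_v^{-1}$ vanishes on $\{t=v(y)\}$, and $(\Delta_\xi u)\circ\Phi_v=\Delta_{\xi,v}w$, where
$$\Delta_{\xi,v}=D_1^2+\tau(t+\chi v)D_1+\frac{\xi^2}{\rho(t+\chi v)^2}D_2^2,\qquad D_1=\frac{\partial_t}{1+\chi'v},\qquad D_2=\partial_y-\chi v'D_1 .$$
For $(\psi,\sigma)$ near $0$ in $X$ and $\xi$ near $\xi_*$, let
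\begin{equation}\label{F}
\cF(\xi,\psi,\sigma)=\Big(\Delta_{\xi,v}w+f(w),\ \ w_t(0,\cdot)\sqrt{1+\xi^2\rho(v)^{-2}v'^2}-U'(0)-\sigma\Big)\in Y .
\end{equation}
Thus $\cF=0$ means that $u$, as a function of $(t,x_1)$, solves $\Delta u+f(u)=0$ and has $|\nabla u|=U'(0)+\sigma$ on the boundary. Clearly $\cF(\xi,0,0)=0$.

\medskip
\noindent{\bf Claim 2:} \emph{$\cF$ has the regularity required in the Crandall--Rabinowitz theorem. Its derivative with respect to $(\psi,\sigma)$ at $(\xi,0,0)$ is
\begin{equation}\label{lin}
\cL_\xi(\psi,\sigma)=\big(L_\xi\psi,\ (\psi_t-b\psi)(0,\cdot)-\sigma\big).
\end{equation}}

\begin{proof}[Proof of Claim 2]
The coefficients of $\Delta_{\xi,v}$ are smooth functions of $(t,\xi,v,v',v'')$, and they do not depend on $v$ for $t\geq1$. So all the terms in \eqref{F} other than $f(w)$ are smooth in $(\xi,\psi,\sigma)$.

The term $f(w)$ does not depend on $\xi$. The map $w\mapsto f'(w)$ sends bounded subsets of $C^{2,\alpha}_\delta$ to bounded subsets of $C^{0,\beta}_0$, and it is continuous for the sup norm. As $\alpha<\beta$, it is continuous into $C^{0,\alpha}_0$ by interpolation. The identity
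$$f(w+h)-f(w)=h\int_0^1f'(w+\theta h)\,d\theta$$
and $f(0)=0$ now show that $w\mapsto f(w)$ is a $C^1$ map from $C^{2,\alpha}_\delta$ to $C^{0,\alpha}_\delta$.

To compute the derivative, extend $U$ to small negative $t$ as a solution of its equation. Let $w_s$ correspond to $s\psi$ in \eqref{vw}. Since $U\in C^3$, we have $w_s=U\circ\Phi_{sv}+s\psi+o(s)$ locally in $C^2$. Moreover,
$$\Delta_{\xi,sv}(U\circ\Phi_{sv})+f(U\circ\Phi_{sv})=0 .$$
Hence the first component of the derivative is $L_\xi\psi$. The second one is $\psi_t(0,\cdot)+U''(0)v-\sigma$, which agrees with \eqref{lin}.
\end{proof}

\noindent{\bf Claim 3:} \emph{$\cL_\xi:X\to Y$ is a Fredholm operator of index zero.}

\begin{proof}[Proof of Claim 3]
The space $X$ is obtained from $C^{2,\alpha}_\delta$ by removing one dimension and adding another. So it suffices to prove that $\psi\mapsto(L_\xi\psi,(\psi_t-b\psi)(0,\cdot))$ is Fredholm of index zero from $C^{2,\alpha}_\delta$ to $Y$. In terms of $h=e^{\delta t}\psi\in C^{2,\alpha}_0$, this operator becomes
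$$h\mapsto\Big(\Delta_\xi h-2\delta h_t+\big(\delta^2-\delta\tau+f'(U)\big)h,\ \ \big(h_t-(\delta+b)h\big)(0,\cdot)\Big).$$
As $t\to\infty$, the coefficient $\delta^2-\delta\tau+f'(U)$ tends to $-\gamma<0$ in the local $C^{0,\alpha}$ norms. Hence this operator is a compact perturbation of
$$A:C^{2,\alpha}_0\to C^{0,\alpha}_0\times C^{1,\alpha}(\Sp^1),\qquad Ah=\big(\Delta_\xi h-2\delta h_t-\gamma h,\ (h_t-h)(0,\cdot)\big).$$

We check that $A$ is an isomorphism. If $Ah=(h_1,h_2)$, then evaluating at a maximum point of $\pm h-\varepsilon t$ and letting $\varepsilon\to0$ gives
$$\sup|h|\leq\max\{\gamma^{-1}\sup|h_1|,\ \sup|h_2|\}.$$
So $A$ is injective. Given $(h_1,h_2)$, solve the same problem on $[0,j]\times\Sp^1$, with $h=0$ for $t=j$. These solutions are even in $y$ and satisfy the same bound. By the Schauder estimates \cite[Chapter 6]{GT}, a subsequence converges as $j\to\infty$ to a solution in $C^{2,\alpha}_0$. So $A$ is onto.
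\end{proof}

\noindent{\bf Claim 4:} \emph{The kernel of $\cL_{\xi_*}$ is spanned by $z_*=(-\psi_*(t)\cos y,0)$, and $\partial_\xi\cL_\xi|_{\xi=\xi_*}z_*$ is not in the range of $\cL_{\xi_*}$.}

\begin{proof}[Proof of Claim 4]
By \eqref{psistar}, $z_*$ lies in the kernel. Let $(\psi,\sigma)$ be any element of the kernel, and put $\psi_j(t)=\int_{\Sp^1}\psi(t,y)\cos(jy)\,dy$. Then
$$\psi_j''+\tau\psi_j'+\big(f'(U)-j^2\xi_*^2\rho^{-2}\big)\psi_j=0,\qquad |\psi_j|+|\psi_j'|=O(e^{-\delta t}).$$
In particular $\psi_j\in\mathcal H$, because $2\delta>m$.

For $j=0$ we have $\psi_0(T)=0$ by the definition of $X$. Claim 1, applied to $\pm\psi_0$, shows that $\psi_0=0$ on $[T,\infty)$. Hence $\psi_0\equiv0$, and averaging the boundary condition gives $\sigma=0$.

For $j\geq1$ we have $\psi_j'(0)=b\psi_j(0)$. If $j=1$, this makes $\psi_1$ a multiple of $\psi_*$, by uniqueness for the initial value problem. If $j\geq2$, integration by parts gives $Q_{j\xi_*}(\psi_j)=0$, and so $\psi_j=0$ by Lemma \ref{freq}. Thus the kernel is spanned by $z_*$.

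Next, consider the bounded linear functional on $Y$ given by
$$\Lambda(h_1,h_2)=\int_Zh_1\,\psi_*\cos y\ \rho^m\,dt\,dy+\psi_*(0)\int_{\Sp^1}h_2\cos y\,dy .$$
There are no boundary terms at infinity in Green's formula, since $2\delta>m$. So, by \eqref{psistar},
$$\int_Z(L_{\xi_*}\psi)\,\psi_*\cos y\ \rho^m\,dt\,dy=-\psi_*(0)\int_{\Sp^1}(\psi_t-b\psi)(0,y)\cos y\,dy .$$
Therefore $\Lambda$ vanishes on the range of $\cL_{\xi_*}$. On the other hand,
$$\partial_\xi\cL_\xi|_{\xi=\xi_*}z_*=\big(2\xi_*\rho^{-2}\psi_*\cos y,\ 0\big),$$
and the value of $\Lambda$ on this element is $2\pi\xi_*\int_0^\infty\psi_*^2\rho^{m-2}\,dt>0$.
\end{proof}

By Claims 2, 3 and 4, the Crandall--Rabinowitz theorem applies. It provides zeros $(\xi_s,\psi_s,\sigma_s)$ of $\cF$ with $\xi_s\to\xi_*$ and $(\psi_s,\sigma_s)=sz_*+o(s)$ in $X$. Let $v_s$ and $w_s$ be given by \eqref{vw} for $\psi=\psi_s$. Since $\psi_*(0)=U'(0)$, we have $v_s=s\cos y+o(s)$. The function
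$$u_s(t,x)=(w_s\circ\Phi_{v_s}^{-1})(t,\xi_sx_1)$$
satisfies $|u_s|\leq Ce^{-\delta t}$. With $c_s=U'(0)+\sigma_s$, it meets all the conditions in \eqref{oep} except possibly positivity.

\medskip
\noindent{\bf Claim 5:} \emph{For $|s|$ small, $w_s>0$ in $\{t>0\}$.}

\begin{proof}[Proof of Claim 5]
We have $w_s\to U$ in $C^{2,\alpha}_\delta$ and $w_s(0,\cdot)=0$. Since $U'(0)>0$ and $U>0$ on $(0,T]$, it follows that $w_s>0$ for $0<t\leq T$ when $|s|$ is small.

For $t\geq T$ and $|s|$ small we have $|w_s|\leq2\varepsilon_1$ and $\Delta_{\xi_s,v_s}=\Delta_{\xi_s}$. So in this region
$$(\Delta_{\xi_s}+V)w_s=0,\qquad V=\int_0^1f'(\theta w_s)\,d\theta\leq f'(0)+\varepsilon_0 .$$
By Claim 1, $w_s\geq0$ there. The strong maximum principle then gives $w_s>0$.
\end{proof}

This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Final remarks}\label{sec5}

\subsection{The range of $\kappa$}
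Up to congruence, the only line domain of constant curvature that is not covered by Theorem \ref{decay} is the horodisk, which corresponds to $\kappa=-1$. It has no decaying one-dimensional solution from which to bifurcate. To see this, let $F(u)=\int_0^uf$. Along a solution of $U''+\tau U'+f(U)=0$ we have
$$\Big(\tfrac12U'^2+F(U)\Big)'=-\tau\,U'^2 .$$
For the horodisk $\tau=-1$. If $U(0)=0$ and $U'(0)>0$, the energy therefore stays above $U'(0)^2/2$, and this is incompatible with $U\to0$. The same argument applies to a Euclidean half-plane, where $\tau=0$. Thus the examples of Theorem \ref{decay} rely on the dissipation caused by the exponential growth of $\rho$.

\subsection{General nonlinearities}
Near the exterior of a horoball, the form of $f$ plays no role. Lemma \ref{exist}(2) and Theorem \ref{main} give:

\begin{corollary}
Let $f$ satisfy \eqref{hyp}, and suppose that a profile exists in case {\rm (H)}. Then the exterior of a horoball in $\HH^n$ is a limit of domains that carry a decaying solution of \eqref{oep} and whose boundaries are periodic and have non-constant mean curvature.
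\end{corollary}

\subsection{Relation with the known rigidity results}
In Theorem \ref{harm} the nonlinearity is non-increasing, but for non-constant $g$ the solution has different limits at different points at infinity. In Theorem \ref{decay} the solution has a limit, but it is not monotone and $f$ is not non-increasing. So neither a monotonicity hypothesis on $f$ nor the existence of a limit for $u$ suffices by itself to force constant curvature. We do not address the case in which both are assumed and nothing is required of the ideal boundary of $\Omega$. See \cite{EFM} for positive results when the ideal boundary is prescribed.

\end{document}
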